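\documentclass{article}
\usepackage[british]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem,geometry}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfnt}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rxm}[thm]{Examples}

\newcommand{\dfn}[1]{{\bfseries\itshape #1\/}}
\newcommand{\ct}[1]{\mathcal{#1}}
\newcommand{\cC}{\ct{C}}
\newcommand{\cG}{\ct{G}}
\newcommand{\cX}{\ct{X}}
\newcommand{\Lo}{\mathrm{L}}
\newcommand{\Eq}{\mathrm{I}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Gpd}{\mathbf{Gpd}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
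\newcommand{\ZZ}{\mathbb{Z}}
\setlist[enumerate,1]{label={\normalfont(\roman*)}}
\setlist[enumerate,2]{label={\normalfont\alph*.}}

\title{A characterisation of the homotopy theories\\ with Lawvere equality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Equality has two standard categorical descriptions. For Lawvere it is a left adjoint to reindexing along a diagonal. In the semantics of Martin-L\"of type theory it is a path object. Emmenegger, Pasquali and Rosolini showed that the two agree in the groupoid model, provided that comprehension is not required to be full.

We determine the homotopy theories in which they can be made to agree. An $\infty$-category with finite limits has a model whose path objects are Lawvere equalities if and only if it underlies a category enriched in strict $\omega$-groupoids with the Gray tensor product. A locally cartesian closed $\infty$-category has such a model if and only if its mapping spaces are $2$-types. The model can be chosen to be a tribe with dependent products and function extensionality if and only if the mapping spaces are $1$-types.
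\end{abstract}

\section{Introduction}

In the hyperdoctrines of Lawvere~\cite{Law}, equality is a left adjoint to reindexing along a diagonal, and a fibration with such adjoints is called elementary. In the type theory of Martin-L\"of, equality is the identity type. Both accounts say that, to construct something from a proof of equality, it is enough to deal with reflexivity. The adjunction adds that the outcome is unique. When the arrows between types are all the terms, that is, when comprehension is full, this uniqueness makes the identity types extensional, see~\cite[Chapter~10]{Jac}.

The semantics of intensional identity types has therefore taken another route. After the groupoid model of Hofmann and Streicher~\cite{HS}, identity types were recognised as path objects~\cite{AW,GG} and types as weak $\omega$-groupoids~\cite{BG11,Lum}. Every model of dependent sums and identity types presents an $\infty$-category with finite limits, and every such $\infty$-category arises in that way~\cite{KS}.

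Emmenegger, Pasquali and Rosolini~\cite{EPR} discovered that the two routes meet once fullness is given up. They proved that split fibrations of groupoids, with the functors which preserve the splitting, form an elementary fibration, whose equality is the identity type of Hofmann and Streicher. They extended this to enriched groupoids in~\cite{EPR21}. Non-full comprehension categories of this kind accompany algebraic weak factorisation systems in general, and now have a syntax of their own~\cite{NWAN}. In a related direction, Helfer~\cite{Hel} showed that path objects become Lawvere equalities in the homotopy categories of the slices of a model category. There the arrows between types are only homotopy classes of terms, and one does not get a comprehension functor.

This leaves a basic question. Can every model of identity types be replaced by an equivalent one in which, for a suitable choice of arrows between types, the identity type is a left adjoint? If not, which ones can? We answer the question for categories of fibrant objects in the sense of Brown, which include Joyal's tribes, path categories and the fibrant objects of any model category. By a Lawvere equality on such a category we mean a fibration which is elementary in every context, with a product-preserving comprehension taking its equalities to path objects.

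The main result, Theorem~\ref{main}, is that an $\infty$-category with finite limits has a model with a Lawvere equality exactly when it underlies a category enriched in strict $\omega$-groupoids for the Gray tensor product. Such categories are a non-abelian counterpart of differential graded categories; see~\cite{Str} for a recent comparison with $\infty$-categories. Thus Lawvere equality alone puts no bound on the dimension of types, and the derived $\infty$-category of any ring is an example. But it excludes spaces and spectra, whatever the model.

Dependent products do put a bound, and we find its exact value in two settings. If they are only required to exist up to homotopy, then a model with a Lawvere equality exists exactly when all mapping spaces are $2$-types (Theorem~\ref{two}). If they are required to exist in a tribe, with their usual judgemental rules and with function extensionality, then it exists exactly when all mapping spaces are $1$-types (Theorem~\ref{one}). For this last bound it is enough that the fibration be elementary in the sense of~\cite{EPR}. So, in the presence of function extensionality, the phenomenon found in~\cite{EPR} extends, up to equivalence, to every model whose types are groupoids, and to no other.

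The proof begins with the groupoid structure carried by Lawvere equality, which is studied in~\cite{Hel}. Iterating it makes every type a strict $\omega$-groupoid. That does not yet give an enrichment, since it provides no coherent horizontal composition of homotopies. We obtain one by passing to the category of \emph{all} suitably fibrant strict $\omega$-groupoid structures on the objects. This is modelled on the semisimplicial frames of Schwede~\cite{Sch} and of Kapulkin and Szumi\l o~\cite{KS}. The central step shows that Lawvere equality makes those structures homotopically unique. For that we adapt the monodromy groupoid~\cite{BMu}, or the core of a double groupoid~\cite{BM}, and iterate it through all dimensions. The converse uses the interval of strict $\omega$-groupoids, as in the work of Warren~\cite{War}, together with arguments of van den Berg and Garner~\cite{BG12}.

Section~\ref{prelim} fixes the setting. Section~\ref{paths} introduces path groupoids and frames. Section~\ref{gray} contains the characterisation, and Section~\ref{products} applies it to dependent products.

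\section{Preliminaries}\label{prelim}

We describe arrows by their action on generalised elements. In a groupoid we write composition in diagrammatic order, and identities as $1_x$ or $1$. Questions of size are dealt with by enlarging the universe.

A \dfn{category of fibrant objects}~\cite{Bro} is a category $\cC$ with a terminal object and two classes of arrows, the \dfn{display maps} and the \dfn{weak equivalences}. Both contain the isos and are closed under composition. A display map is \dfn{trivial} if it is a weak equivalence. One requires that weak equivalences satisfy 2-out-of-6; that every $X\to1$ is a display map; that pullbacks of (trivial) display maps exist and are (trivial) display maps; and that every arrow factors as a weak equivalence followed by a display map.

Weak equivalences are then closed under retracts. They also satisfy the gluing lemma: a weak equivalence between cospans whose first legs are display maps induces a weak equivalence of the pullbacks. See~\cite[1.4.1, 7.2.7]{RB}. A \dfn{path object} for a display map $a\colon A\to\Gamma$ is a factorisation of the diagonal $\delta_a\colon A\to A\times_\Gamma A$ as a weak equivalence followed by a display map.

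For any category $\cC$ with weak equivalences, write $\Lo\cC$ for the $\infty$-category obtained by inverting them. We say that $\cC$ \dfn{presents} any $\infty$-category equivalent to $\Lo\cC$. For a category of fibrant objects, $\Lo\cC$ has finite limits, and $\cC\to\Lo\cC$ preserves the terminal object and the pullbacks of display maps~\cite[Section~7.5]{Cis}.

An arrow is \dfn{anodyne} if it has the left lifting property against display maps. A \dfn{tribe}~\cite{Joy} is a category with display maps as above, in which every arrow factors as an anodyne arrow followed by a display map, and anodyne arrows are stable under pullback along display maps. Such a factorisation of $\delta_a$ is a Martin-L\"of identity type for $a$. A tribe is a category of fibrant objects whose weak equivalences are the homotopy equivalences, and the homotopy relation does not depend on the choice of path objects, see~\cite[Section~2]{KS}. When we say that a tribe presents an $\infty$-category, these are the weak equivalences intended.

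Let $p\colon\ct E\to\cC$ be a fibration with finite products, written $\top_X$ and $\wedge$ in the fibres. The following is the usual form of equality for dependent types, see~\cite[Section~9.3]{Jac}.

\begin{dfnt}
The fibration $p$ is \dfn{elementary in context} if, for every display map $a\colon A\to\Gamma$, reindexing along $\delta_a$ has a left adjoint $\exists_a$, and the following hold.
\begin{description}
\item[Frobenius reciprocity.] The canonical arrows $\exists_a(\delta_a^*Y\wedge Z)\to Y\wedge\exists_aZ$ are isos.
\item[Beck--Chevalley condition.] If $a'\colon A'\to\Gamma'$ is a pullback of $a$, with projection $f\colon A'\to A$, the canonical arrows $\exists_{a'}f^*Z\to(f\times f)^*\exists_aZ$ are isos.
\end{description}
If this is only required for the projections $Y\times X\to Y$, one has an \dfn{elementary} fibration as in~\cite[4.1]{EPR}.
\end{dfnt}

\begin{nota}\label{cocart}
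Put $\Eq_a=\exists_a\top_A$. The unit of the adjunction gives a cocartesian arrow $\partial_a\colon\top_A\to\Eq_a$ over $\delta_a$. By Frobenius reciprocity, for every $Z$ over $A$ the induced arrow $Z\to\pr_1^*Z\wedge\Eq_a$ over $\delta_a$ is cocartesian. By the Beck--Chevalley condition, $\partial_a$ is stable under pullback of $a$. Compare~\cite[4.5, 4.6]{EPR}.
\end{nota}

\begin{dfnt}
A \dfn{Lawvere equality} on a category of fibrant objects $\cC$ consists of
\begin{enumerate}
\item a fibration $p\colon\ct E\to\cC$ which is elementary in context;
\item a functor $\chi\colon\ct E\to\cC^{\mathbf 2}$ over $\cC$, the \dfn{comprehension}, which takes objects to display maps, takes cartesian arrows to pullback squares and preserves finite products in the fibres;
\end{enumerate}
such that $\chi(\partial_a)$ exhibits $\chi(\Eq_a)$ as a path object for $a$, for every display map $a$. A \dfn{simple Lawvere equality} is defined in the same way, except that $p$ need only be elementary and $a$ ranges over the arrows $X\to1$.
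\end{dfnt}

Neither fullness nor faithfulness is asked of $\chi$. Condition (ii) holds for the forgetful functor from the algebras of an algebraic weak factorisation system whose right maps are the display maps, which is the situation of~\cite[Section~5]{EPR}.

\begin{rxm}\label{ex1}
(a) Groupoids form a tribe, with the isofibrations as display maps.

\noindent(b) Chain complexes of modules over a ring form a tribe, with the degreewise split epis as display maps. With the same display maps and the quasi-isomorphisms, they form a category of fibrant objects which presents the derived $\infty$-category.

\noindent(c) Kan complexes with the Kan fibrations, and topological spaces with the Hurewicz fibrations, are tribes.
\end{rxm}

\section{Path groupoids}\label{paths}

We first isolate the structure that a Lawvere equality leaves on the base category. Throughout the section, $\cC$ is a category of fibrant objects.

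\begin{dfnt}\label{pg}
We say that $\cC$ \dfn{has path groupoids} if every display map $A\to\Gamma$ is equipped with a groupoid $P_\Gamma A\rightrightarrows A$ internal to $\cC/\Gamma$, in such a way that
\begin{enumerate}[label=(P\arabic*)]
\item identities and endpoints form a path object $A\to P_\Gamma A\to A\times_\Gamma A$;
\item every commutative square from $A\to\Gamma$ to $B\to\Delta$ extends to an internal functor $P_\Gamma A\to P_\Delta B$, functorially in the square;
\item if the square is a pullback, then $P_\Gamma A\to\Gamma\times_\Delta P_\Delta B$ is an iso;
\item each $P_\Gamma$ preserves finite products of display maps over $\Gamma$.
\end{enumerate}
\end{dfnt}

For $\Gamma=1$, the argument below is the one used in~\cite{Hel} to compose homotopies.

\begin{prp}\label{topaths}
A Lawvere equality endows $\cC$ with path groupoids. A simple Lawvere equality gives groupoids $PX\rightrightarrows X$ which satisfy {\normalfont(P1)}, {\normalfont(P2)} and {\normalfont(P4)} for $\Gamma=\Delta=1$.
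\end{prp}

\begin{proof}
Let $a\colon A\to\Gamma$ and $b\colon B\to\Gamma$ be display maps. Write $A^{n+1}$ for the power over $\Gamma$, and $\Eq^{ij}$ for the reindexing of $\Eq_a$ along a pair of projections. Write $\Eq_a\boxtimes\Eq_b$ for the product of the reindexings of $\Eq_a$ and $\Eq_b$ to $(A\times_\Gamma B)^2$. The arrow which duplicates the last factor of $\Theta\times_\Gamma A$ is the diagonal of a pullback of $a$. So by Notation~\ref{cocart} the arrows
\begin{equation}\label{multi}
\top_A\longrightarrow\Eq^{01}\wedge\dots\wedge\Eq^{n-1,n}
\qquad\text{and}\qquad
\top_{A\times_\Gamma B}\longrightarrow\Eq_a\boxtimes\Eq_b
\end{equation}
induced by $\partial_a$ and $\partial_b$ over the diagonals are composites of cocartesian arrows, hence cocartesian.

Define composition $\Eq^{01}\wedge\Eq^{12}\to\Eq^{02}$ over the identity of $A^3$, and inversion $\Eq_a\to\Eq_a$ over the twist, as the unique arrows which commute with $\partial_a$. Each groupoid law equates two arrows out of some $\Eq^{01}\wedge\dots\wedge\Eq^{n-1,n}$. They lie over the same arrow and agree after precomposition with~\eqref{multi}, so they are equal.

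Likewise a square from $a$ to a display map $a'$, with top component $f$, induces a unique arrow $\Eq_a\to\Eq_{a'}$ over $f\times f$ commuting with $\partial_a$ and $\partial_{a'}$. By uniqueness it is functorial and preserves composition. It is cartesian when the square is a pullback, by the Beck--Chevalley condition. The second arrow in~\eqref{multi} identifies the equality object of $A\times_\Gamma B$ with $\Eq_a\boxtimes\Eq_b$, and $\partial_{\id}$ is an iso. Now apply $\chi$, taking $P_\Gamma A$ to be the domain of $\chi(\Eq_a)$. For $\Gamma=1$ the argument uses only diagonals of projections.
\end{proof}

In the other direction, Lawvere equalities can be obtained from actions.

\begin{prp}\label{actions}
Suppose that each $X$ in $\cC$ carries an internal groupoid $PX\rightrightarrows X$, functorially in $X$, and that $P$ preserves the terminal object and the pullbacks of display maps. Suppose that, for every display map $a\colon A\to\Gamma$, the kernel $P_\Gamma A=\Gamma\times_{P\Gamma}PA$ exists and is a path object for $a$. Then $\cC$ has a Lawvere equality with faithful comprehension, for which $\chi(\Eq_a)$ is $P_\Gamma A\to A\times_\Gamma A$.
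\end{prp}

\begin{proof}
Let an object of $\ct E$ over $X$ be a display map $Z\to X$ with a right action of the groupoid $PX$. Let the arrows be the equivariant squares, and let $\chi$ forget the action. Reindexing and finite products are computed on the underlying display maps.

A path in $A\times_\Gamma A$ is a pair $(u,v)$ of paths in $A$ with the same image in $P\Gamma$. Let $\Eq_a$ be $P_\Gamma A$ with the action $q\cdot(u,v)=u^{-1}qv$. For $Z$ over $A$, the map $z\mapsto(z,1)$ is an arrow $Z\to\pr_1^*Z\wedge\Eq_a$ over $\delta_a$. Let $\varphi\colon Z\to Y$ be any arrow over $\delta_a$. Since $(z,q)=(z,1)\cdot(1,q)$, the only possible vertical extension of $\varphi$ is $\bar\varphi(z,q)=\varphi(z)\cdot(1,q)$. It is equivariant, because
\[
\bar\varphi(z\cdot u,u^{-1}qv)=\varphi(z)\cdot(u,u)(1,u^{-1}qv)=\varphi(z)\cdot(u,qv)=\bar\varphi(z,q)\cdot(u,v).
\]
So $\exists_aZ=\pr_1^*Z\wedge\Eq_a$. The Frobenius arrow is $(y,z,q)\mapsto(y\cdot(1,q),z,q)$, which is invertible. The Beck--Chevalley condition holds because $P$ preserves pullbacks of $a$, so that the kernel is stable under pullback.
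\end{proof}

\begin{rxm}\label{ex2}
(a) For groupoids, let $PX$ be the groupoid of arrows of $X$. Actions are split fibrations, and we recover the elementary fibration of~\cite[5.5]{EPR}.

\noindent(b) For chain complexes, let $PX$ be the usual path complex. Like any reflexive graph in an abelian category it is a groupoid, with $uv=u+v-1_y$ for $u\colon x\to y$ and $v\colon y\to z$. Proposition~\ref{actions} applies to both choices of weak equivalences. In particular, a tribe with a Lawvere equality may contain types which are not $n$-types for any $n$.
\end{rxm}

For the rest of the section we assume that $\cC$ has path groupoids.

\begin{dfnt}
Let $0\le n\le\omega$. An \dfn{$n$-frame} over $\Gamma$ is a strict globular $n$-groupoid $G$ internal to $\cC/\Gamma$ such that
\begin{enumerate}
\item each boundary arrow $G_k\to\partial_kG$ is a display map, where $\partial_0G=\Gamma$ and $\partial_{k+1}G=G_k\times_{\partial_kG}G_k$;
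\item each source arrow $G_{k+1}\to G_k$ is a weak equivalence.
\end{enumerate}
Write $\Fr_n(\Gamma)$ for the category of $n$-frames over $\Gamma$ and strict internal functors.
\end{dfnt}

The source arrows of a frame are trivial display maps. The categories $\Fr_n(\Gamma)$ form a fibration $\Fr_n$ over $\cC$ with finite products, and $\Fr_0$ is the fibration of display maps. Suppose that an arrow of frames is a weak equivalence on $0$-cells. Then it is one on each $G_k$, by 2-out-of-3, and on each $\partial_kG$, by the gluing lemma.

\begin{nota}\label{plus}
Call \dfn{operation} a fibred functor $F\colon\Fr_m\to\Fr_n$ which preserves finite products and leaves the $0$-cells unchanged. Transformations between operations are taken to be vertical, and identities on $0$-cells. The path groupoids form an operation $P\colon\Fr_0\to\Fr_1$, and forgetting $1$-cells is an operation $\tau\colon\Fr_1\to\Fr_0$.

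An $(m+1)$-frame over $\Gamma$ amounts to the following: a display map $A\to\Gamma$; an $m$-frame $H$ over $A\times_\Gamma A$; and associative and unital composition and identity arrows, in $\Fr_m(A^3)$ and $\Fr_m(A)$, which make $H_0\rightrightarrows A$ a $1$-frame. Applying an operation $F$ to $H$ and to these arrows gives an operation $F^+\colon\Fr_{m+1}\to\Fr_{n+1}$, and similarly for transformations. Write $F^{(k)}$ for the result of $k$ such steps. It leaves the underlying $k$-groupoid unchanged.

In particular $\tau^{(n)}$ takes an $(n+1)$-frame $G$ to its underlying $n$-frame $G_{\le n}$, and $P^{(n)}$ extends an $n$-frame by a layer of $(n+1)$-cells. So the formulas
\[
(\Phi X)_{\le0}=X,\qquad(\Phi X)_{\le n+1}=P^{(n)}\big((\Phi X)_{\le n}\big)
\]
define a functor $\Phi\colon\cC\to\Fr_\omega(1)$ which preserves finite products. It is a section of the functor $U\colon\Fr_\omega(1)\to\cC$ given by $UG=G_0$.
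\end{nota}

The next lemma compares an arbitrary groupoid of paths with the given one, by means of strict functors.

\begin{lem}\label{core}
There are an operation $K\colon\Fr_1\to\Fr_1$ and transformations $\mathrm{Id}\leftarrow K\to P\tau$.
\end{lem}

\begin{proof}
Let $G$ be a $1$-frame over $\Gamma$, with source $s$ and target $t$. Consider the path groupoid $P_{G_0}G_1$ of the display map $s\colon G_1\to G_0$. Its elements $\alpha\colon g\leadsto g'$ are paths between arrows of $G$ with the same source. Put $(KG)_0=G_0$, and let an arrow $x\to y$ of $KG$ be a pair
\[
(g\colon x\to y,\quad\alpha\colon1_x\leadsto g).
\]
Thus $(KG)_1\to G_1$ is a pullback of the display map $P_{G_0}G_1\to G_1\times_{s,s}G_1$. The latter is trivial by (P1), because $s$ is trivial. So $KG$ satisfies the two conditions on a frame.

The first projection $G_1\times_{t,s}G_1\to G_1$ is the pullback of $s$ along $t$, and composition in $G$ is a square from it to $s$. By (P2) and (P3), an arrow $g\colon x\to y$ and a path $\beta\colon h\leadsto h'$ between arrows out of $y$ determine a path $g\triangleright\beta\colon gh\leadsto gh'$. By (P2), $g\triangleright(-)$ preserves composites and identities of paths, and
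\[
1\triangleright\beta=\beta,\qquad f\triangleright(g\triangleright\beta)=(fg)\triangleright\beta.
\]
It follows that
\[
(g,\alpha)(h,\beta)=\big(gh,\ \alpha\,(g\triangleright\beta)\big)
\]
is associative, with identities $(1_x,1)$ and inverses $(g^{-1},g^{-1}\triangleright\alpha^{-1})$. Forgetting $\alpha$ is a functor $KG\to G$.

The arrow $t$ is a square from $s\colon G_1\to G_0$ to $G_0\to\Gamma$. So it takes $\alpha\colon1_x\leadsto g$ to a path $t_*\alpha$ from $x$ to $y$ in $P_\Gamma G_0$. As $t(gh)=t(h)$, functoriality gives $t_*(g\triangleright\beta)=t_*\beta$. Hence $(g,\alpha)\mapsto t_*\alpha$ is a functor $KG\to P_\Gamma G_0$.

Everything is natural in $G$ by (P2) and stable under pullback by (P3). The source arrow of $G\times G'$ is the product, over $G_0\times_\Gamma G_0'$, of pullbacks of the two source arrows. So $K$ preserves binary products by (P3) and (P4). It preserves the terminal frame by (P4).
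\end{proof}

Call an arrow of $\Fr_\omega(1)$ a weak equivalence if $U$ takes it to one.

\begin{prp}\label{frames}
The functor $U$ induces an equivalence $\Lo\,\Fr_\omega(1)\simeq\Lo\cC$.
\end{prp}

\begin{proof}
Since $U\Phi=\mathrm{Id}$, it suffices to construct a natural span of $\omega$-frames
\[
G\xleftarrow{\ l\ }QG\xrightarrow{\ r\ }\Phi G_0
\]
which is the identity on $0$-cells. We proceed by induction on the dimension, starting from $G_0$. Suppose given an $n$-frame $Q^n$ with arrows $l\colon Q^n\to G_{\le n}$ and $r\colon Q^n\to(\Phi G_0)_{\le n}$.

Extend $Q^n$ to an $(n+1)$-groupoid $G'$ whose $(n+1)$-cells $x\to y$ are the $(n+1)$-cells $lx\to ly$ of $G$. In other words
\[
G'_{n+1}=\partial_{n+1}Q^n\times_{\partial_{n+1}G}G_{n+1}.
\]
Its boundary arrow is a display map. As $l$ is the identity on $0$-cells, $\partial_{n+1}Q^n\to\partial_{n+1}G$ is a weak equivalence, and so is its pullback $G'_{n+1}\to G_{n+1}$. By 2-out-of-3 the source arrow $G'_{n+1}\to Q^n_n$ is a weak equivalence. So $G'$ is a frame.

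Put $Q^{n+1}=K^{(n)}G'$. Lemma~\ref{core} and Notation~\ref{plus} give arrows
\[
G_{\le n+1}\longleftarrow G'\longleftarrow K^{(n)}G'\longrightarrow P^{(n)}Q^n\xrightarrow{P^{(n)}r}(\Phi G_0)_{\le n+1}.
\]
They are natural in $G$, and in dimensions up to $n$ they restrict to the span already constructed. The $Q^n$ therefore assemble into the required $\omega$-frame.
\end{proof}

\section{Gray enrichments}\label{gray}

Let $\cG$ be the category of strict $\omega$-groupoids, which is equivalent to that of crossed complexes. Write $D_n$ for the free $\omega$-groupoid on an $n$-cell, $\partial D_n$ for its boundary, and $J$ for $D_1$. A \dfn{finite cell extension} is a finite composite of pushouts of the inclusions $\partial D_n\to D_n$, and a \dfn{finite complex} is a finite cell extension of $\emptyset$. We use the following known facts.

\begin{enumerate}[label=(G\arabic*)]
\item The category $\cG$ is locally finitely presentable. It is symmetric monoidal closed for the Gray tensor product $\otimes$ of Brown and Higgins, with unit $D_0$. Finite cell extensions are closed under pushout-products. See~\cite{BH,BHS}.
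\item It is a monoidal model category in which every object is fibrant. The weak equivalences are detected by homotopy groups. The cofibrations are generated by the $\partial D_n\to D_n$, and the trivial cofibrations by the source inclusions $D_n\to D_{n+1}$. See~\cite{BGo,AM,AL}.
\item The nerve $N$ from $\cG$ to simplicial sets is a right Quillen functor which preserves homotopy groups and filtered colimits. The vertices and edges of $NS$ are the $0$-cells and $1$-cells of $S$. The Alexander--Whitney map makes $N$ lax monoidal. See~\cite{BH,Ton}.
\item The universal cover of each component of $NS$ is a product of Eilenberg--Mac\,Lane spaces, up to weak equivalence. See~\cite{BH,Ara}.
\end{enumerate}

Let $\ct A$ be a $\cG$-category, with underlying category $\ct A_0$. Applying $N$ to its homs gives a category enriched in Kan complexes. We write $\ct A_\infty$ for the corresponding $\infty$-category.

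\begin{dfnt}
An $\infty$-category \dfn{admits a Gray enrichment} if it is equivalent to $\ct A_\infty$ for some $\cG$-category $\ct A$.
\end{dfnt}

This property passes to full subcategories. We need two more ways to establish it.

\begin{lem}\label{lurie}
\leavevmode
\begin{enumerate}
\item Let $\ct A$ be a $\cG$-category with powers by $J$. Let $W$ be a class of arrows which satisfies 2-out-of-3 and contains the isos and the canonical arrows $X\to X^J$. Then $\ct A_0[W^{-1}]\to\ct A_\infty[W^{-1}]$ is an equivalence of $\infty$-categories. The dual statement holds for copowers.
\item Let $\ct M$ be a $\cG$-enriched model category with functorial factorisations, in which all objects are fibrant or all objects are cofibrant. Let $\cC$ be a full subcategory closed under weak equivalence, and $\cC^\circ$ the $\cG$-category of its fibrant and cofibrant objects. Then $\Lo\cC\simeq\cC^\circ_\infty$. In particular $\Lo\cC$ is a full subcategory of $\Lo\ct M$ and admits a Gray enrichment.
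\end{enumerate}
\end{lem}

\begin{proof}
(i) Lurie~\cite[1.3.4.7]{HA} proves this for any category enriched in Kan complexes in which the edges of the mapping complexes are corepresented by cylinders or, dually, represented by path objects. By (G3) the edges of $N\ct A(X,Y)$ are the arrows $X\to Y^J$, or $J\otimes X\to Y$.

(ii) Functorial replacement gives $\Lo\cC\simeq\Lo\cC^\circ$. The category $\cC^\circ$ is closed under copowers by $J$ in the first case, and under powers by $J$ in the second. Its weak equivalences are already invertible in $\cC^\circ_\infty$. Now apply (i).
\end{proof}

Part (ii) applies to any $\cG$-category $[\ct A,\cG]$ of enriched functors with the projective model structure, and to its opposite. That structure exists by Quillen's path object argument, since every object $X$ is pointwise fibrant and has the path object $X^J$. Below, $\ct S$ is the $\infty$-category of spaces.

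\begin{lem}\label{local}
Let $\ct D$ be a $\cG$-category such that $\ct D_\infty$ has finite limits. If a localisation $\gamma\colon\ct D_\infty\to\cX=\ct D_\infty[W^{-1}]$ preserves finite limits, then $\cX$ admits a Gray enrichment.
\end{lem}

\begin{proof}
Restriction along $\gamma$ is a fully faithful functor $\Fun(\cX,\ct S)\to\Fun(\ct D_\infty,\ct S)$. It takes corepresentable functors to functors which preserve finite limits, and the latter form $\Ind((\ct D_\infty)\op)$ by~\cite[5.3.5.4]{HTT}. So $\cX\op$ is a full subcategory of $\Ind((\ct D_\infty)\op)$.

Let $\ct M=[\ct D,\cG]\op$. The Yoneda embedding is a fully faithful $\cG$-functor $\ct D\to\ct M^\circ$. By Lemma~\ref{lurie} it gives a fully faithful functor $(\ct D_\infty)\op\to\Lo[\ct D,\cG]$, and the image of an object $X$ corepresents $F\mapsto N(FX)$. This functor preserves filtered colimits. Indeed, these can be computed from strict diagrams on directed posets, whose colimits are homotopy colimits by (G2) and are preserved by $N$. So the image consists of compact objects, and $\Ind((\ct D_\infty)\op)\to\Lo[\ct D,\cG]$ is fully faithful by~\cite[5.3.5.11]{HTT}. Hence $\cX$ is a full subcategory of $\Lo\ct M$.
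\end{proof}

Let $\cC$ be a category of fibrant objects. An $\omega$-frame $G$ over $1$ determines a presheaf of $\omega$-groupoids, $G(\Gamma)=\cC(\Gamma,G_\bullet)$. This identifies $\Fr_\omega(1)$ with a full subcategory of the $\cG$-category of all functors $\cC\op\to\cG$, where limits and powers are computed pointwise.

\begin{lem}\label{hpb}
For every cospan $F\to H\leftarrow G$ of $\omega$-frames over $1$, the presheaf $E=F\times_HH^J\times_HG$ is an $\omega$-frame. In particular $H^J$ is an $\omega$-frame.
\end{lem}

\begin{proof}
For $S$ in $\cG$, let $\{S,H\}$ be the presheaf of sets $\Gamma\mapsto\cG_0(S,H(\Gamma))$. This takes colimits in $S$ to limits, and $\{D_n,H\}\to\{\partial D_n,H\}$ is the display map $H_n\to\partial_nH$. So $\{S,H\}$ is representable for a finite complex $S$, and a finite cell extension $S\to T$ of it induces a display map $\{T,H\}\to\{S,H\}$.

That display map is trivial when $S\to T$ is a weak equivalence. To see this, note that $S$ and $T$ are countable. The small object argument therefore factors $S\to T$ as the composite of a sequence $S=S_0\to S_1\to\cdots$ of pushouts of single source inclusions, followed by a fibration. The fibration has a section under $S$. As $S$ and $T$ are finitely presentable, $T$ is a retract under $S$ of some $S_m$. Hence $\{T,H\}\to\{S,H\}$ is a retract of a finite composite of pullbacks of source arrows of $H$, which are trivial display maps.

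For a finite complex $S$ we have
\[
\{S,E\}=\big(\{S,F\}\times\{S,G\}\big)\times_{\{S,H\}^2}\{S\otimes J,H\},
\]
and this is a pullback of a display map by (G1). So $E_n$ and $\partial_nE$ are representable. The boundary arrow $E_n\to\partial_nE$ is a pullback of
\[
\{D_n\otimes J,H\}\longrightarrow\{D_n\otimes\partial J\cup\partial D_n\otimes J,\ H\}
\]
followed by a pullback of $F_n\times G_n\to\partial_nF\times\partial_nG$, so it is a display map. Finally $D_n\otimes J\to D_{n+1}\otimes J$ is a finite cell extension and a weak equivalence. So the source arrow $E_{n+1}\to E_n$ is a weak equivalence by the gluing lemma.
\end{proof}

We can now prove the characterisation.

\begin{thm}\label{main}
Let $\cX$ be an $\infty$-category with finite limits. The following are equivalent:
\begin{enumerate}
\item $\cX$ is presented by a category of fibrant objects with a Lawvere equality.
\item $\cX$ is presented by a category of fibrant objects with path groupoids.
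\item $\cX$ admits a Gray enrichment.
\item $\cX$ is presented by a category of fibrant objects $\cC$ with a Lawvere equality such that
\begin{enumerate}
\item the display maps make $\cC$ a tribe, and every $\chi(\partial_a)$ exhibits $\chi(\Eq_a)$ as a Martin-L\"of identity type;
\item $\chi$ is faithful, and every arrow factors as an anodyne arrow followed by a display map in the image of $\chi$.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
(iv)$\Rightarrow$(i) is trivial, and (i)$\Rightarrow$(ii) is Proposition~\ref{topaths}.

\smallskip\noindent(ii)$\Rightarrow$(iii)
Let $\cC$ present $\cX$ and have path groupoids, and let $\ct D$ be the $\cG$-category $\Fr_\omega(1)$. It has powers by $J$ by Lemma~\ref{hpb}. The arrow $H\to H^J$ is $H_0\to H_1$ on $0$-cells, so it is a weak equivalence. By Lemma~\ref{lurie}(i) and Proposition~\ref{frames}, $U$ extends to a localisation $\gamma\colon\ct D_\infty\to\Lo\cC$. We check the hypotheses of Lemma~\ref{local}.

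The constant frame on $1$ is terminal in $\ct D_\infty$ and is preserved by $\gamma$. A cospan in $\ct D_\infty$ is given by a cospan $F\to H\leftarrow G$ of frames. By Lemma~\ref{hpb}, $G'=H^J\times_HG$ and $F\times_HG'$ are frames. Each functor $\ct D(Z,-)$ preserves these limits. It takes $G\to G'\to H$ to a mapping path factorisation in $\cG$, that is, to a weak equivalence followed by a fibration. Hence $G\to G'$ is invertible in $\ct D_\infty$, and $F\times_HG'$ is a pullback in $\ct D_\infty$. The functor $U$ takes this pullback to a pullback of the display map $H_1\times_{H_0}G_0\to H_0$. So $\gamma$ preserves it.

\smallskip\noindent(iii)$\Rightarrow$(iv)
Let $\cX=\ct A_\infty$, and let $\ct M=[\ct A\op,\cG]$ have the projective model structure. By Lemma~\ref{lurie} the Yoneda embedding gives a fully faithful functor $y\colon\cX\to\Lo\ct M$. It preserves finite limits, because the functors $\Map(yx,-)$ are jointly conservative. Let $\cC\subseteq\ct M$ be the full subcategory on the objects weakly equivalent to a representable. Then $\cC$ presents $\cX$. It contains the terminal object and is closed under pullbacks of pointwise fibrations, as these are homotopy pullbacks.

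Put $PX=X^J$. The functor $P$ preserves limits. Since $J$ is the free groupoid on an arrow, it is a cogroupoid in $\cG$, and so $PX\rightrightarrows X$ is a groupoid naturally in $X$. Any function from the $0$-cells of an $\omega$-groupoid to $\{0,1\}$ extends uniquely to an arrow into $J$. So the minimum defines an arrow $J\otimes J\to J$, and hence a natural $\eta\colon PX\to PPX$. For $u\colon x\to x'$, the path $\eta(u)$ goes from $1_x$ to $u$. Its images under source and target are $1_x$ and $u$, and $\eta(1)=1$.

Say that $q\colon X\to Y$ has a carrier if there is an arrow $c\colon X\times_YPY\to X$ such that $c(x,u)$ lies over the target of $u$ and $c(x,1)=x$. Then $\lambda(x,u)=Pc(1_x,\eta(u))$ is a path from $x$ to $c(x,u)$ over $u$, and $\lambda(x,1)=1$. Take as display maps of $\cC$ the pointwise fibrations which have a carrier. They contain the isos and the arrows to $1$, and are stable under pullback. They compose: lift the path along one arrow and then use the carrier of the other.

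To see that $\cC$ is a tribe we argue as in~\cite{BG12}. Call $i\colon A\to B$ a deformation retract if there are a retraction $\rho$ and paths $h(b)\colon i\rho b\to b$ with $h(ia)=1$. Such an arrow is a pointwise weak equivalence. It is anodyne, since a square $(f,g)$ from $i$ to $q$ is filled by $b\mapsto c(f\rho b,Pg(hb))$. Its pullback along a display map $q\colon X\to B$ is again a deformation retract, by means of the paths $\lambda(x,h(qx)^{-1})^{-1}$. Every $f\colon X\to Y$ factors as
\begin{equation}\label{fact}
X\longrightarrow X\times_YPY\longrightarrow Y.
\end{equation}
The first arrow is a deformation retract by means of $\eta$. The second is a pointwise fibration on which $PY$ acts by composition, so it is a display map. If $f$ is anodyne, it is a retract of the first arrow, hence a deformation retract. Thus $\cC$ is a tribe. With the pointwise weak equivalences it is also a category of fibrant objects, as pointwise trivial fibrations are stable under pullback.

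For a display map $A\to\Gamma$, the kernel $P_\Gamma A\to A\times_\Gamma A$ is a pointwise fibration by (G2). It has the carrier $(q,(u,v))\mapsto u^{-1}qv$. The arrow $A\to P_\Gamma A$ is a deformation retract by means of $\eta$. So Proposition~\ref{actions} applies and gives (a). Together with~\eqref{fact} it gives (b).
\end{proof}

\begin{cor}\label{gem}
Suppose that $\cX$ is presented by a category of fibrant objects with a Lawvere equality. Then the mapping spaces of $\cX$ and of its slices are nerves of strict $\omega$-groupoids, so Whitehead products of classes of degree at least $2$ vanish in them. In particular $\cX$ is neither the $\infty$-category of spaces nor that of spectra.
\end{cor}

\begin{proof}
A mapping space in a slice of $\ct A_\infty$ is a homotopy fibre of the nerve of an arrow of $\cG$, and $N$ preserves homotopy fibres. Now use (G4). The spaces $S^2$ and $\Omega^\infty\Sigma^\infty S^2$ are simply connected and are not products of Eilenberg--Mac\,Lane spaces.
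\end{proof}

\begin{rem}\label{extra}
In Theorem~\ref{main}(iv) there may be more weak equivalences than homotopy equivalences, as happens with the quasi-isomorphisms in Example~\ref{ex1}(b). This cannot be avoided: $\Lo\cG$ admits a Gray enrichment, but it is not presented by a tribe with a Lawvere equality.

Indeed, let $\cC$ be a tribe with a Lawvere equality. For an $\omega$-frame $G$, the set $\pi_n(G(1),x)$ consists of the homotopy classes of points in the fibre of $G_n\to\partial_nG$ over the degenerate boundary at $x$. So the corepresentable functor $G\mapsto NG(1)$ inverts the weak equivalences of frames. It follows that $N(\Phi X)(1)\simeq\Map_{\Lo\cC}(1,X)$ naturally in $X$.

The one-object groupoid $B\ZZ^3$ is weakly equivalent to the fundamental $\omega$-groupoid of the $3$-torus. So the fundamental class is an arrow $(B\ZZ)^3\to K(\ZZ,3)$ in $\Lo\cG$. If $\cC$ presented $\Lo\cG$, this would be represented by an arrow $X\times X\times X\to Y$ in $\cC$. As $\Phi$ preserves products, a generating loop in $(\Phi X)(1)$ would give a strict functor $B\ZZ^3\to(\Phi Y)(1)$ whose nerve is non-zero on $H_3$. But such a functor factors through the $2$-groupoid of cells of dimension at most $2$. Its nerve is a $K(\pi,2)$, and $H_3(K(\pi,2))=0$.

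For tribes, then, Gray enrichment is necessary but not sufficient, and we do not know an exact condition in general. Theorem~\ref{one} gives one for tribes with dependent products and function extensionality.
\end{rem}

\section{Lawvere equality and dependent products}\label{products}

We say that an $\infty$-category is \dfn{$n$-truncated} if all its mapping spaces are $n$-types. We begin with dependent products which exist only up to homotopy. They turn any class of degree $3$ into a Whitehead product.

\begin{lem}\label{white}
Let $\cX$ be a locally cartesian closed $\infty$-category, and write $|Y|=\Map(1,Y)$. If the Whitehead products $\pi_2\times\pi_2\to\pi_3$ vanish in every $|Y|$, then every $|X|$ is a $2$-type.
\end{lem}

\begin{proof}
Since $X$ can be replaced by its loop objects, it is enough to show that $\pi_3|X|=0$ for every pointed $X$. Let $\alpha\in\pi_3|X|$. Put $B=\Omega X$, with base point $b\colon1\to B$. Let $\beta\colon S^2\to|B|$ and $\hat\beta\colon S^1\to\Omega|B|$ be the transposes of $\alpha$.

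Let $E\to B$ be the dependent product of $X$ along $b$. The base point of $X$ gives it a section $\sigma$. The fibre of $|E|\to|B|$ over a point $b'$ is $\Map(1\times_B1,X)$, where the pullback is that of $b'$ and $b$. In particular the fibre over $b$ is $F=\Map(\Omega B,X)$. The monodromy $\mu\colon\Omega|B|\times F\to F$ lets a loop $\ell$ act by precomposition with translation by $\ell^{-1}$. The identity of $\Omega B=\Omega^2X$ is a point of $\Omega^2F$. It is a map $\xi\colon S^2\to F$ such that $\xi(v)(\ell)=\ell(v)$ for $\ell$ in $|\Omega B|=\Omega^2|X|$.

By hypothesis $(\sigma\beta,\xi)\colon S^2\vee S^2\to|E|$ extends to a map $\varphi\colon S^2\times S^2\to|E|$. Its projection to $|B|$ agrees with $\beta\,\pr_1$ on the wedge, so the two differ by an element of $\pi_4|B|$. Because of $\sigma$, that element lifts to $\pi_4|E|$. After altering $\varphi$ on the top cell, we may therefore assume that it lies over $\beta\,\pr_1$. Then $\varphi$ is a map of fibrations, over $\beta$, from the trivial fibration $\pr_1$ to $|E|\to|B|$, and it is $\xi$ on fibres. As it commutes with monodromy, the maps
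\[
(u,v)\mapsto\mu(\hat\beta(u),\xi(v))\qquad\text{and}\qquad(u,v)\mapsto\xi(v)
\]
from $S^1\times S^2$ to $F$ are homotopic.

Evaluate both at the trivial loop. The second becomes constant. The first becomes $(u,v)\mapsto\hat\beta(u)^{-1}(v)$, which is the collapse $S^1\times S^2\to S^3$ followed by $\pm\alpha$. The attaching map of the top cell of $S^1\times S^2$ has null suspension, so the Puppe sequence gives $\alpha=0$.
\end{proof}

\begin{thm}\label{two}
Let $\cX$ be a locally cartesian closed $\infty$-category with finite limits. The following are equivalent:
\begin{enumerate}
\item $\cX$ is presented by a category of fibrant objects with a Lawvere equality.
\item $\cX$ is $2$-truncated.
\end{enumerate}
In particular, no non-trivial $\infty$-topos has such a presentation.
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii) By Corollary~\ref{gem}, Lemma~\ref{white} applies to each slice $\cX/\Gamma$. The space $\Map(\Gamma,X)$ is the space of points of $\Gamma\times X$ in that slice.

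\noindent(ii)$\Rightarrow$(i) Every $\infty$-category is a localisation of an ordinary category~\cite{BK}, say $\cX=\Lo\ct B$. So $\cX$ is a full subcategory of $\Fun(\ct B\op,\ct S_{\le2})$, where $\ct S_{\le2}$ consists of the $2$-types. Strict $2$-groupoids form a model category which presents $\ct S_{\le2}$~\cite{MS}. They are reflective in $\cG$ and closed under powers, and they inherit their fibrations and weak equivalences from $\cG$~\cite[Section~6]{AL}. So presheaves of $2$-groupoids on $\ct B$, with the projective structure, form a $\cG$-enriched model category with all objects fibrant. It presents $\Fun(\ct B\op,\ct S_{\le2})$. By Lemma~\ref{lurie}, $\cX$ admits a Gray enrichment, and Theorem~\ref{main} applies.

Finally, in a non-trivial $\infty$-topos the constant object $K(\ZZ,3)$ is not $2$-truncated.
\end{proof}

We turn to the dependent products of type theory. A tribe \dfn{has dependent products} if pullback along each display map $f$ has a partial right adjoint $\Pi_f$, defined on display maps and with display maps as values. It satisfies \dfn{function extensionality} if each $\Pi_f$ preserves trivial display maps. This is equivalent to the usual axiom, see~\cite[Section~5]{Shu}. Such a tribe has the following property, with $V=Z^Y$ and $e$ the evaluation.

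\begin{itemize}
\item[$(*)$] Whenever $f_0,f_1\colon Y\to Z$ are homotopic, there are an object $V$, homotopic points $v_0,v_1\colon1\to V$ and an arrow $e\colon V\times Y\to Z$ such that $e(v_0,-)=f_0$ and $e(v_1,-)=f_1$.
\end{itemize}

The two equations are instances of the judgemental $\beta$-rule. They lower the bound by one, even for a simple Lawvere equality.

\begin{prp}\label{collapse}
If a tribe $\cC$ satisfies $(*)$ and has a simple Lawvere equality, then $\Lo\cC$ is $1$-truncated.
\end{prp}

\begin{proof}
Fix an object $\Gamma$. By Proposition~\ref{topaths} the groupoids
\[
M(X)=\big(\cC(\Gamma,PX)\rightrightarrows\cC(\Gamma,X)\big)
\]
define a functor $M\colon\cC\to\Gpd$ which preserves finite products. In the situation of $(*)$, a homotopy from $v_0$ to $v_1$ gives an arrow of $M(V)$. The functor $M(e)\colon M(V)\times M(Y)\to M(Z)$ turns it into a natural iso $M(f_0)\cong M(f_1)$. So $M$ takes homotopy equivalences to equivalences of groupoids, and the classifying spaces $BM(X)$ define a functor $BM\colon\Lo\cC\to\ct S$.

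Let $X_\bullet$ be the nerve of the internal groupoid $PX\rightrightarrows X$. By (P1) it is a simplicial object of $\cC$ in which every structure arrow is a weak equivalence. The nerve of $M(X)$ is $\cC(\Gamma,X_\bullet)$. Taking colimits in $\ct S$ we obtain a map
\[
\varepsilon_X\colon BM(X)\simeq\operatorname*{colim}_{[n]\in\Delta\op}\cC(\Gamma,X_n)\longrightarrow\operatorname*{colim}_{[n]\in\Delta\op}\Map(\Gamma,X_n)\simeq\Map(\Gamma,X),
\]
natural in $X\in\cC$. Both sides invert weak equivalences, so $\varepsilon$ is a transformation of functors on $\Lo\cC$. It takes the object $\id_\Gamma$ of $M(\Gamma)$ to the identity of $\Gamma$. By the Yoneda lemma it has a section. Hence $\Map(\Gamma,X)$ is a retract of the $1$-type $BM(X)$.
\end{proof}

\begin{thm}\label{one}
Let $\cX$ be an $\infty$-category with finite limits. The following are equivalent:
\begin{enumerate}
\item $\cX$ is presented by a tribe with dependent products, function extensionality and a Lawvere equality.
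\item $\cX$ is presented by a tribe with dependent products, function extensionality and a simple Lawvere equality.
\item $\cX$ is locally cartesian closed and $1$-truncated.
\end{enumerate}
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii) is trivial.

\noindent(ii)$\Rightarrow$(iii) A tribe with dependent products and function extensionality presents a locally cartesian closed $\infty$-category, by a theorem of Kapulkin~\cite{Kap}; see also~\cite[Section~7.6]{Cis}. It is $1$-truncated by Proposition~\ref{collapse}.

\noindent(iii)$\Rightarrow$(i) We use injectively fibrant presheaves, as in~\cite{KS}, but with values in groupoids. Choose a category $\ct A$ enriched in groupoids which models $\cX$. Give $\ct M=[\ct A\op,\Gpd]$ the injective model structure, whose cofibrations are the arrows pointwise injective on objects. It is enriched in $\Gpd$ and presents $\Fun(\cX\op,\ct S_{\le1})$, see~\cite[A.3.3.2, 4.2.4.4]{HTT}. Its fibrations are pointwise isofibrations.

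Isofibrations of groupoids are exponentiable, and limits and colimits in $\ct M$ are pointwise. So pullback along a fibration $f$ preserves colimits, and it has a right adjoint $\Pi_f$. It also preserves cofibrations and weak equivalences, as it does pointwise. Hence $\Pi_f$ preserves fibrations and trivial fibrations. For $f$ between fibrant objects it computes, on fibrations, the dependent product of $\Lo\ct M$.

Let $\cC$ consist of the fibrant objects weakly equivalent to a representable, with the fibrations as display maps. The Yoneda embedding of $\cX$ preserves finite limits and dependent products. So $\cC$ contains $1$ and is closed under pullbacks of display maps and under dependent products. Its anodyne arrows are the trivial cofibrations. Therefore $\cC$ is a tribe with dependent products and function extensionality. Its objects are cofibrant, so its homotopy equivalences are the pointwise equivalences, and it presents $\cX$.

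Put $PX=X^J$. For a display map $A\to\Gamma$, the kernel $P_\Gamma A\to A\times_\Gamma A$ is a fibration because $\ct M$ is enriched, and $A\to P_\Gamma A$ is a trivial cofibration. So Proposition~\ref{actions} gives a Lawvere equality.
\end{proof}

\begin{cor}
In a tribe with dependent products, function extensionality and a simple Lawvere equality, every type is a $1$-type. In particular, no consistent model of Martin-L\"of type theory with function extensionality and two nested univalent universes has a simple Lawvere equality.
\end{cor}

\begin{proof}
The slices of a $1$-truncated $\infty$-category are $1$-truncated, and iterated identity types present iterated diagonals. This gives the first claim. The second follows because type theory proves that the second univalent universe is not a $1$-type~\cite{KrS}.
\end{proof}

\begin{cor}
The tribes of Kan complexes and of topological spaces have no simple Lawvere equality.
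\end{cor}

\begin{proof}
Neither is $1$-truncated. Both satisfy $(*)$, the first with $V=Z^Y$ and the second with $V=[0,1]$.
\end{proof}

\begin{rem}
In~\cite[Section~5]{EPR}, the fibration of isofibrations of groupoids is made elementary by passing to the algebras of an algebraic weak factorisation system. By the last corollary, no choice of algebraic structure on Kan or Hurewicz fibrations gives an elementary fibration whose equalities are path objects. By Theorem~\ref{one}, every $1$-truncated tribe with dependent products and function extensionality does admit such a choice, once it is replaced by a suitable tribe presenting the same $\infty$-category.
\end{rem}

\end{document}
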